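\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Hn}{\mathcal H_n}
\newcommand{\B}{\mathcal B}
\newcommand{\Db}{\overline D}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}[1]{\langle #1\rangle}

\title{Small generating sets for the Hecke algebra of $(S_{2n},B_n)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\ge4$, the integral Hecke ring of the Gel'fand pair $(S_{2n},B_n)$ is shown
to be generated by fewer than $2n/3$ elements. This bound is attained for infinitely
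many $n$, and at least $n/2-1$ generators are always needed. An explicit formula gives
the least number of generators up to an error $O(\log^3n)$. The initial segments of the
Aker--Can generators which generate the ring are determined.
\end{abstract}

\section{\textbf{Introduction.}}

Let $B_n\subset S_{2n}$ be the hyperoctahedral group. The {\em Hecke ring} $\Hn$ of
the pair $(S_{2n},B_n)$ is the $\Z$-span of the double coset sums, each divided by
$|B_n|$. It is a commutative ring whose rank is the number of partitions of $n$.
Aker and Can \cite{AC} proved that $\Hn$ is generated by $H_1,\dots,H_n$, where $H_i$
collects the double cosets whose graphs have $i$ cycles. Since $H_n=1$, these are $n-1$
generators, and we write them as $T_k=H_{n-k}$, $1\le k<n$. By Zinn-Justin \cite{ZJ}
and Matsumoto \cite{Mat}, $T_k$ is the $k$-th elementary symmetric function of the odd
Jucys--Murphy elements.

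In this paper we ask for the least number $\gen(n)$ of elements that generate $\Hn$ as
a ring with identity. Our main result, Theorem \ref{T:main}, is that
\[
\frac n2-1\le \gen(n)<\frac{2n}3\qquad(n\ge4),
\]
with $\gen(n)=2n/3-1$ whenever $n=3\cdot2^j$ or $n=3^j$. The constant $1/2$ is optimal
as well. Between the two extremes, $\gen(n)$ depends on the position of $n$ among the
powers of small primes. We define an explicit function $U(n)$, prove that
$\gen(n)=U(n)-O(\log^3n)$, and give a condition under which $\gen(n)=U(n)$
(Theorem \ref{T:formula}). For instance, $\gen(100)=63$ and $\gen(999)=575$.
We do not obtain the exact value for every $n$. Finally, Theorem \ref{T:degree} tells
exactly when $T_1,\dots,T_k$ generate $\Hn$.

The model for \cite{AC} is the theorem of Farahat and Higman \cite{FH} that the center
of $\Z[S_n]$ has $n-1$ generators. That count cannot be lowered when $n=p$ is a prime,
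because the center of the principal block of $\F_p[S_p]$ has dimension $p$ and its
radical has square zero. The two rings have isomorphic associated graded rings, and
both generation theorems are proved there. Our bound therefore cannot be read from the
top structure constants. Over $\Q$ the situation is different: $\Hn\otimes\Q$ has one
generator, and Bianchi, Christgau and Pedersen \cite{BCP} showed that the graded ring
needs $\lfloor n/2\rfloor$.

Work on $\Hn$ after \cite{AC} has concentrated on its structure constants. Their
polynomiality in $n$ was established by Tout \cite{Tout} and by Do\l\k{e}ga and F\'eray
\cite{DF}; see also the corrigendum \cite{CO}. Ben Dali \cite{BD} used the
Farahat--Higman generators to prove that their Jack deformations have integer
coefficients. We use \cite{DF} and \cite{BD} as tools. We know of no earlier
determination of the size of $\gen(n)$.

Our method is to compute tangent spaces of $\Hn/p\Hn$. For odd $p$, the terms just below
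the top of the filtration, which vanish for the center of $\Z[S_n]$, force relations
among the differentials of the $T_k$. The numbers $4^k-\binom{2k+1}k$ responsible for
this are known from the orthogonal Weingarten function \cite{Mat,Fe}. In the other
direction, we build tangent vectors from a family of characters and from Brauer's
fixed point argument, which was applied to perfect matchings by Giannelli and Wildon
\cite{GW}. The prime $2$ is handled by a direct calculation.

The paper is organized as follows. Section 2 fixes the notation and lists the results we
quote. Section 3 introduces the invariants used in Section 4, where the theorems are
stated and reduced to one prime at a time. Odd primes are treated in Section 5, and the
prime $2$ in Section 6.

\section{\textbf{Notation and Preliminaries.}}

\subsection{The Hecke ring.}

We identify $S_{2n}/B_n$ with the set of perfect matchings of $[2n]$. The union of two
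matchings $M,M'$ consists of cycles of lengths $2\rho_1,2\rho_2,\dots$ for a partition
$\rho\vdash n$, called the {\em type} of the pair. Put $c(M,M')=\ell(\rho)$ and
$\|\rho\|=n-\ell(\rho)$. Let $K_\rho$ be the matrix with entry $1$ at the pairs of type
$\rho$ and $0$ elsewhere. Then $\Hn=\bigoplus_\rho\Z K_\rho$ and
$T_k=\sum_{\|\rho\|=k}K_\rho$. The matrix $H(u)=\sum_kT_ku^{n-k}$ has entries
$u^{c(M,M')}$.

\begin{Theorem}[Aker--Can \cite{AC}]\label{T:AC}
The elements $T_1,\dots,T_{n-1}$ generate the ring $\Hn$.
\end{Theorem}

\subsection{Jack polynomials.}

Let $\mathsf p,\mathsf e,\mathsf h$ denote power sum, elementary and complete symmetric
functions. Expand the Jack polynomial of $\lambda\vdash n$ as
$J^{(\alpha)}_\lambda=\sum_\rho\theta^\lambda_\rho(\alpha)\mathsf p_\rho$. The
{\em $\alpha$-content} of the box $(i,j)$ is $\alpha(j-1)-(i-1)$, and {\em content}
alone means $2$-content. We need four facts.
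\begin{enumerate}
\item[(J1)] $\sum_\rho\theta^\lambda_\rho(\alpha)u^{\ell(\rho)}=\prod(u+c)$, the product
being over the $\alpha$-contents $c$ of $\lambda$ \cite[VI.10]{Mac}.
\item[(J2)] The maps $K_\rho\mapsto\theta^\lambda_\rho(2)$ are the characters of $\Hn$.
They embed $\Hn$ with finite index in a product of copies of $\Z$. The numbers
$\theta^\lambda_\rho(1)$ are the central characters of $S_n$ \cite[VII.2, I.7]{Mac}.
\item[(J3)] $\theta^\lambda_\rho\theta^\lambda_\sigma=\sum_\tau c^\tau_{\rho\sigma}
\theta^\lambda_\tau$, where $c^\tau_{\rho\sigma}\in\Z[\alpha]$ does not depend on
$\lambda$, has degree at most $\|\rho\|+\|\sigma\|-\|\tau\|$, and vanishes if this number
is negative. Polynomiality and the degree bound are \cite[Corollary 4.2]{DF}, and
integrality is the main theorem of \cite{BD}.
\item[(J4)] $J^{(0)}_\lambda=\prod_j\lambda'_j!\,\mathsf e_{\lambda'_j}$
\cite[Proposition 7.6]{St}.
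\end{enumerate}
By (J3) the top structure constants do not depend on $\alpha$, so Theorem \ref{T:AC}
also follows from (J2), (J3) and \cite{FH}.

\subsection{Linear forms as symmetric series.}

Let $\Lambda$ be the ring of symmetric power series over $\Z$ in
$u_1^{-1},u_2^{-1},\dots$. Put
\[
G(z)=\prod_i(1+z/u_i)=1+g_1z+g_2z^2+\cdots,
\]
so that $\Lambda=\Z[[g_1,g_2,\dots]]$ with $\deg g_i=i$. For a power series $f$ in
$u^{-1}$ without constant term we write $\tr f=\sum_if(u_i)$, and we set
$P_k=\tr{u^{-k}}$. Thus
\[
G'(z)/G(z)=\sum_i(u_i+z)^{-1}=\sum_{k\ge1}(-1)^{k-1}P_kz^{k-1}.
\]
To a linear form $\phi$ on $\Hn$ we attach the series
\begin{equation}\label{E:series}
\phi\Big(\prod_iu_i^{-n}H(u_i)\Big)
=\sum_\nu\phi(T_{\nu_1}T_{\nu_2}\cdots)\,\mathsf m_\nu(u_1^{-1},u_2^{-1},\dots),
\end{equation}
where $\mathsf m_\nu$ is the monomial symmetric function. By Theorem \ref{T:AC} the
series determines $\phi$, over $\Z$ and over $\F_p$, and we identify the two. Let
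$D_n\subset\Lambda$ and $\Db_n\subset\Lambda/p\Lambda$ be the groups of forms with
values in $\Z$ and in $\F_p$, with $D_0=\Z$. Each has the basis $\phi_\rho$,
$\rho\vdash n$, dual to $K_\rho$. Theorem \ref{T:AC} also gives
\begin{equation}\label{E:saturated}
\Q D_n\cap\Lambda=D_n.
\end{equation}
By (J1) and (J2), the character of $\lambda$ is $\prod G(c)$, taken over the contents
of $\lambda$.

\section{\textbf{Invariants of the Hecke ring modulo a prime.}}

Throughout, $n\ge2$ and $m=\lfloor n/2\rfloor$, and $p$ is a prime.

\subsection{The first two terms of a linear form.}

Put $\vartheta=t\,d/dt$ and
\[
F(t)=\sum_{N\ge0}G(0)G(1)\cdots G(N-1)\frac{t^N}{N!},\qquad
\psi(t)=\frac{\vartheta F}F=\sum_{j\ge1}\psi_jt^j.
\]
From $\vartheta F=tG(\vartheta)F$ we get
\begin{equation}\label{E:psi}
\psi=t\,G(\vartheta+\psi)\cdot1.
\end{equation}
This recursion shows that $\psi_1=1$ and $\psi_j\in\Lambda$. If $t$ is given degree
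$-1$, it also shows that $\psi$ has no terms of degree less than $-1$. Now
$(\vartheta+\psi)^k\cdot1$ equals $\psi^k+\binom k2\psi^{k-2}\vartheta\psi$ plus
products of at most $k-2$ factors $\vartheta^i\psi$. Hence
\begin{equation}\label{E:psi2}
\psi/t=G(\psi)+\tfrac12G''(\psi)\,\vartheta\psi+(\text{terms of degree}\ge2).
\end{equation}
Define $\zeta(t)=\sum_{j\ge1}\zeta_jt^j$ by $\zeta=tG(\zeta)$, so that
$\zeta_j=\frac1j[z^{j-1}]G(z)^j$. Then $\zeta_1=1$, $\zeta_2=g_1$, and
$\Z[g_1,g_2,\dots]=\Z[\zeta_2,\zeta_3,\dots]$ with $\deg\zeta_j=j-1$. By
(\ref{E:psi2}), the component of lowest degree of $\psi_j$ is $\zeta_j$. We write
$\psi_\rho=\prod\psi_{\rho_i}$ and $\zeta_\rho=\prod\zeta_{\rho_i}$.

\begin{Lemma}\label{L:compare}
The difference $\phi_\rho-\psi_\rho$ is divisible by $2$ and has no terms of degree less
than $\|\rho\|+2$. In particular, the lowest component of $\phi_\rho$ is $\zeta_\rho$.
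\end{Lemma}

\begin{proof}
By (J1) and (J3), the product of $G(c)$ over the $\alpha$-contents of $\lambda$ equals
$\sum_\rho\theta^\lambda_\rho(\alpha)\phi^\alpha_\rho$ for series $\phi^\alpha_\rho$
independent of $\lambda$. The component of degree $\|\rho\|+d$ of $\phi^\alpha_\rho$ has
coefficients in $\Z[\alpha]$ of degree at most $d$, and is zero for $d<0$. At $\alpha=2$
we recover $\phi_\rho$. At $\alpha=1$ the component $d=1$ vanishes, as one sees by
taking signs of permutations, so this component is $\alpha-1$ times a constant.

Let $\psi'_\rho$ be obtained from $\phi^0_\rho$ by multiplying the $d$-th component by
$(-1)^d$. Then $\phi_\rho-\psi'_\rho$ has both asserted properties. Setting $\alpha=0$
and replacing each $u_i$ by $-u_i$ gives
\[
\prod_jG(0)G(1)\cdots G(\lambda'_j-1)
=\sum_\rho(-1)^{\|\rho\|}\theta^\lambda_\rho(0)\,\psi'_\rho.
\]
By (J4), the same sum with $\mathsf p_\rho$ in place of $\psi'_\rho$ is
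$\prod_j\lambda'_j!\,\mathsf h_{\lambda'_j}$. So the linear map
$\mathsf p_\rho\mapsto\psi'_\rho$ is the ring homomorphism
$\mathsf h_N\mapsto[t^N]F$. This homomorphism sends $\mathsf p_j$ to $\psi_j$, whence
$\psi'_\rho=\psi_\rho$.
\end{proof}

The last assertion of the lemma is a form of the description of top coefficients by
Lagrange inversion; see \cite[I.7]{Mac} and \cite{Mur}.

\subsection{Weights.}

The {\em weight} of a monomial $\zeta_{j_1}\cdots\zeta_{j_\ell}$, with all $j_i\ge2$, is
$j_1+\cdots+j_\ell$, that is, its degree plus $\ell$. For
$X\in\F_p[\zeta_2,\zeta_3,\dots]$ let $\wt X$ be the largest weight of a monomial
occurring in $X$. If $X$ is homogeneous of degree $k$, then $\wt X\le2k$, with equality
exactly when $\zeta_2^k$ occurs. Lemma \ref{L:compare} implies that
\begin{equation}\label{E:lowest}
\text{the lowest component of a nonzero element of $\Db_n$ has weight at most $n$.}
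\end{equation}
Define
\[
R_p(n)=\max\{\,cq:\ q\in\{p,p^2,\dots\},\ c\ge0,\ (2c-1)q\le n\,\}.
\]
In words, round $n/2$ to the nearest multiple of $q$, upwards in case of a tie, and take
the largest result. Clearly $R_p(n)\le n$.

\begin{Lemma}\label{L:weight}
Over $\F_p$, the weight of $P_k$ is the smallest among $2k$ and the numbers $(2c-1)q$
with $q\in\{p,p^2,\dots\}$ and $cq>k$. Hence $\wt P_k\le n$ if and only if $k\le m$ or
$k<R_p(n)$. For $p=2$, $\wt P_k$ is the least power of $2$ exceeding $k$.
\end{Lemma}

\begin{proof}
Let $X=\zeta(t)/t=1+\zeta_2t+\cdots$. Substituting $z=\zeta(t)$ in the residue of
$z^{-k}\,d\log G(z)$ gives
\begin{equation}\label{E:lagrange}
P_k=(-1)^k[t^k]X^{-k}.
\end{equation}
In particular, the coefficient of $\zeta_2^k$ in $P_k$ is $\binom{2k-1}k$.

Suppose that $cq>k$, and write $X^{-k}=X^{cq-k}(X^q)^{-c}$. The first factor contributes
at most $cq-k$ of the $\zeta_j$ to a monomial. The second is a series in $t^q$, so it
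contributes at most $(c-1)q$ of them to the coefficient of $t^k$. Thus
$\wt P_k\le(2c-1)q$.

Conversely, let $q\in\{1,p,p^2,\dots\}$ be minimal such that all base $p$ digits of
$a=\lfloor k/q\rfloor$ are less than $p/2$. By Lucas' theorem, $p\nmid\binom{2a}a$. If
$q=1$, then $\zeta_2^k$ occurs in $P_k$. Otherwise $k=aq+r$ with $q/2\le r<q$. Take
$c=a+1$ above. The part of $P_k$ of weight $(2a+1)q$ is
\[
\pm\binom{2a}a\zeta_2^{aq}\,[t^r](X-1)^{q-r}.
\]
Write $q-r=p^e\ell$ and $r=p^er'$ with $p\nmid\ell$, so that $r'\ge\ell$. The last factor
is the $p^e$-th power of $[t^{r'}](X-1)^\ell$, in which
$\zeta_2^{\ell-1}\zeta_{r'-\ell+2}$ has coefficient $\ell$ or $1$. So it is not zero.
For $p=2$ we have $a=0$, which gives the last claim.
\end{proof}

\begin{Lemma}\label{L:graded}
The algebra $\Hn/p\Hn$ is generated by the $T_k$ with $k\le\max(m,R_p(n)-1)$.
\end{Lemma}

\begin{proof}
Suppose that $T_k$ is not in the subalgebra generated by $T_1,\dots,T_{k-1}$. Choose a
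linear form which kills that subalgebra and sends $T_k$ to $1$. By (\ref{E:series}) its
lowest component is $\mathsf m_{(k)}=P_k$. Now apply (\ref{E:lowest}) and Lemma
\ref{L:weight}.
\end{proof}

\subsection{Tangent spaces.}

A {\em point} is a ring homomorphism $\chi:\Hn\to\F_p$. By (J2), the points are the
reductions of the characters, and every maximal ideal of $\Hn/p\Hn$ is the kernel of
one. A derivation $\partial:\Hn\to\F_p$ at $\chi$ has the series $\chi\tr f$, where
\[
f(u)=\frac{\partial(H(u))}{\chi(H(u))}.
\]
This is a rational function which vanishes at infinity and has its poles in $\F_p$.
Conversely, suppose that $\phi=\chi\tr f$ lies in $\Db_n$. Then (\ref{E:series}) shows
that $\chi+\epsilon\phi$ is multiplicative on products of the $T_k$, modulo
$\epsilon^2$, so $\phi$ is a derivation. Hence the tangent space at $\chi$ is
\[
V_\chi=\{\,f\in u^{-1}\F_p[[u^{-1}]]:\ \chi\tr f\in\Db_n\,\}.
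\]
The {\em order} of $f\ne0$ is its order of vanishing at infinity. It equals the least
$k$ with $\partial T_k\ne0$. The dimension of $V_\chi$ is the number of distinct orders
occurring in it. We put
\[
d_p(n)=\max_\chi\dim V_\chi.
\]

We need one more piece of notation. Let $\wp(u)=u^p-u$, and let $X\mapsto X^*$ be the
endomorphism of $\Lambda/p\Lambda$ which replaces each $u_i$ by $\wp(u_i)$. Since
$\prod_{a\in\F_p}(u+z+a)=\wp(u)+\wp(z)$, we have
\begin{equation}\label{E:gamma}
\prod_{a\in\F_p}G(z+a)=\gamma\,G^*(\wp(z)),\qquad\text{where }\
\gamma=\prod_{a\in\F_p}G(a)=\prod_i\frac{\wp(u_i)}{u_i^p}.
\end{equation}

\section{\textbf{Main Results.}}

Let $N$ be the largest power of $2$ not exceeding $n$. Define
\[
U_2(n)=\min(n-N/2,\,N)-1,\qquad
U_p(n)=m+\max\Big(0,\Big\lfloor\frac{R_p(n)-m}p\Big\rfloor\Big)\quad(p\text{ odd}),
\]
and $U(n)=\max_pU_p(n)$. For odd $p$, the number $U_p(n)-m$ counts the multiples of $p$
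in the interval $[m,R_p(n))$. In particular $U_p(n)=m$ for $p>n$. The following theorem
is proved in Sections 5 and 6.

\begin{Theorem}\label{T:local}
If $p$ divides $2n$, then $d_p(n)=U_p(n)$. For every prime $p$,
\[
U_p(n)-s-2\le d_p(n)\le U_p(n),
\]
where $s$ is the remainder of $n$ modulo $p$.
\end{Theorem}

\begin{Theorem}\label{T:formula}
For $n\ge4$ we have $\max_pd_p(n)\le\gen(n)\le U(n)$. If the maximum defining $U(n)$ is
attained at a prime dividing $2n$, then $\gen(n)=U(n)$. In general,
\[
\gen(n)=U(n)-O(\log^3n).
\]
\end{Theorem}

\begin{proof}
A derivation is determined by its values on a generating set, which gives the lower
bound.

Let $r=U(n)$, so that $r\ge m\ge2$. For any $p$ there are at most $p^r$ points. Indeed,
for $p=2$ a point depends only on the number of odd contents, which is at most $m$. For
odd $p$, the number of partitions of $n$ is at most $3^m$, since it grows by a factor of
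at most $3$ when $n$ increases by $2$. By Theorem \ref{T:local}, each local factor of
$\Hn/p\Hn$ is a quotient of $\F_p[x_1,\dots,x_r]$ supported at any prescribed point of
$\F_p^r$. Choosing these points distinct, we see from the Chinese remainder theorem that
$\Hn/p\Hn$ has $r$ generators.

We now use a theorem of Lenstra and of Kravchenko, Mazur and Petrenko
\cite[Section 5]{KMP}: a ring $A$, free of finite rank over $\Z$, has $r$ generators if
$A\otimes\Q$ has $r-1$ generators and every $A/pA$ has $r$ generators. As
$\Hn\otimes\Q$ has one generator, $\gen(n)\le U(n)$. The second assertion follows from
Theorem \ref{T:local}.

For the third, it is enough to show that $U(n)$ is attained at a prime
$p=O(\log^3n)$. Let $n$ be large, $j=\lceil\log n/(3\log\log n)\rceil$ and
$x=n^{1/j}$. Then $x\le\log^3n$ and $x=(\log n)^{3+o(1)}$. By \cite{BHP} there is a
prime $p_0$ in $[x-x^{0.525},x]$. We have
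\[
n\ge p_0^j\ge n(1-jx^{-0.475})\ge2n/3,
\]
so $R_{p_0}(n)\ge2n/3$ and $U_{p_0}(n)-m\ge n/(6p_0)-1$. On the other hand,
$U_p(n)-m\le(n+1)/(2p)$ for odd $p$. So the maximum is attained at some $p\le4p_0$.
\end{proof}

\begin{Theorem}\label{T:main}
For every $n\ge4$,
\[
\frac n2-1\le\gen(n)<\frac{2n}3.
\]
If $n=3\cdot2^j$ with $j\ge1$, or $n=3^j$ with $j\ge2$, then $\gen(n)=2n/3-1$.
Furthermore, $\liminf\gen(n)/n=1/2$.
\end{Theorem}

\begin{proof}
Since $N\le n<2N$, we have $\gen(n)\ge U_2(n)\ge n/2-1$. Also
\[
U_2(n)\le\tfrac23(n-N/2)+\tfrac13N-1=2n/3-1,
\]
with equality when $n=3N/2$. Let $p$ be odd and $R=R_p(n)$. If $R\le m$, then
$U_p(n)=m$. Otherwise $U_p(n)\le(2m+R)/3\le2n/3$. Equality would force $R=n=2m$, which
is impossible because $R=n$ only when $n$ is a power of $p$. For $n=3^j$ we have
$R_3(n)=n$ and $U_3(n)=2n/3-1$. Theorem \ref{T:formula} gives the first two claims.

Fix a small $\epsilon>0$. By Dirichlet's approximation theorem, there are arbitrarily
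large powers $n$ of $2$ such that each odd prime $p\le1/\epsilon$ has a power $q_p$ with
$|q_p-n/2|\le\epsilon n$. For such $p$ we have $R_p(n)\le n/2+\epsilon n$, because $q_p$
is a multiple of the smaller powers of $p$ and the larger powers exceed $n$. So
$U_p(n)\le n/2+\epsilon n$. The same bound holds for $p>1/\epsilon$, and
$U_2(n)=n/2-1$. This proves the last claim.
\end{proof}

Although many of the $T_k$ are superfluous modulo each prime, few can be dropped from
the end of the list. Our last theorem is proved in Section 6.

\begin{Theorem}\label{T:degree}
Let $n\ge3$, let $q$ be the largest prime power not exceeding $n$, and let $k(n)$ be the
largest even integer less than $q$. Then $T_1,\dots,T_k$ generate $\Hn$ if and only if
$k\ge k(n)$.
\end{Theorem}

\section{\textbf{Proofs.}}

In this section $p$ is odd, $R=R_p(n)$, and $G(y)^j=\sum_lg^{(j)}_ly^l$. The polynomial
$g^{(j)}_l$ is homogeneous of degree $l$, so its weight is at most $2l$.

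\subsection{Matchings with a symmetry of order $p$.}

For $w\ge0$ define
\[
\B_w=\{\,\beta\in\Lambda/p\Lambda:\ \gamma^w\beta\,\Db_s\subseteq\Db_{s+pw}
\text{ for all }s\ge0\,\}.
\]
These are vector spaces, and $\B_w\B_{w'}\subseteq\B_{w+w'}$. Put
$L_k=\tr{u/\wp(u)^k}$.

\begin{Lemma}\label{L:brauer}
\begin{enumerate}
\item[(1)] If $\wt X\le w$, then $X^*\in\B_w$. In particular $\B_w\subseteq\B_{w+1}$.
\item[(2)] For each $j\ge1$ there is a homogeneous polynomial $Y_j$ of degree $j$ such
that
\[
\sum_{k=1}^j(-1)^{k-1}\big(g^{(j)}_{j-k}\big)^*L_k+Y_j^*\in\B_j.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
We verify identities between symmetric series in $r$ variables, for arbitrary $r$. If
the pair $M_0,M_r$ has type $\rho$, then (\ref{E:series}) says that
\begin{equation}\label{E:paths}
(u_1\cdots u_r)^{|\rho|}\phi_\rho
=\sum_{M_1,\dots,M_{r-1}}\ \prod_{i=1}^ru_i^{c(M_{i-1},M_i)}.
\end{equation}

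First let $\rho=(j)$. As in \cite{GJ}, a sequence of matchings defines a closed
connected surface $\Sigma$. Take the graph on $[2j]$ whose edge set is the disjoint
union of $M_0,\dots,M_r$. Attach a face $f$ along each cycle of $M_{i-1}\cup M_i$, and
put $u_f=u_i$. Attach one more face $f_0$ along the cycle $M_r\cup M_0$. If the sequence
contributes to $\phi_{(j)}$ in degree $d=\sum_i(j-c(M_{i-1},M_i))$, then $\Sigma$ has
Euler characteristic $j+1-d$. So the projective planes give the component of degree $j$
of $\phi_{(j)}$, which we call $Y_j$. The spheres give the lowest component $\zeta_j$.
Their contribution to (\ref{E:paths}) is therefore
\begin{equation}\label{E:sphere}
S(u_1,\dots,u_r)=\tfrac1j[y^{j-1}]\prod_i(u_i+y)^j.
\end{equation}

Now let $C=\Z/p$ act on $([2j]\times C)\sqcup[2s]$, by translation on the first part and
trivially on the second. As $p$ is odd, an invariant matching joins neither the two
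parts nor two points of one orbit. It thus consists of a matching of $[2s]$, a matching
of $[2j]$, and an element of $C$ on each oriented edge of the latter, which changes sign
with the orientation. A cycle in $[2j]$ lifts to $p$ cycles if the sum along it is $0$,
and to one cycle otherwise.

Choose two invariant matchings which have type $\sigma$ on $[2s]$ and lie over a pair of
type $(j)$ with sum $a$. Their type is $\sigma\cup\rho_a$, where $\rho_0=(j^p)$ and
$\rho_a=(pj)$ for $a\ne0$. Modulo $p$, only sequences of invariant matchings count in
(\ref{E:paths}). Hence $\phi_{\sigma\cup\rho_a}=\phi_\sigma\phi_{\rho_a}$ modulo $p$,
that is, $\gamma^{-j}\phi_{\rho_a}\in\B_j$.

To compute $\phi_{\rho_a}$, fix a sequence of matchings of $[2j]$, with surface
$\Sigma$. Its lifts are the cellular $1$-cochains with values in $C$ that are prescribed
on the boundary of $f_0$. If $(a_f)$ is the coboundary of a lift, then the lift
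contributes
\[
\prod_{f\ne f_0}\big(u_f+\delta_{a_f,0}\,\wp(u_f)\big).
\]
The closure of $f_0$ is a disc containing all the vertices. So the coboundary map on
$1$-cochains relative to this disc has kernel $H^1(\Sigma;C)$ and cokernel
$H^2(\Sigma;C)$. Each family $(a_f)_{f\ne f_0}$ that occurs does so $|H^1(\Sigma;C)|$
times. Modulo $p$, only two surfaces survive.
\begin{itemize}
\item For a projective plane, every family occurs once. The total is $\prod_f\wp(u_f)$
modulo $p$.
\item For a sphere, the families with $\sum_{f\ne f_0}a_f=-a$ occur once each. The total
modulo $p$ is
$\delta_{a,0}\prod_f\wp(u_f)+\sum_fu_f\prod_{f'\ne f}\wp(u_{f'})$.
\end{itemize}
Here $f$ and $f'$ run over the faces other than $f_0$. Summed over all spheres, the last
term is $\sum_iu_i(\partial_iS)(\wp(u_1),\dots,\wp(u_r))$. Using (\ref{E:sphere}) and
dividing by $\prod_i\wp(u_i)^j$, we obtain
\[
\gamma^{-j}\phi_{\rho_a}
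=\delta_{a,0}\,\zeta_j^*+Y_j^*+[y^{j-1}]\,G^*(y)^j\sum_i\frac{u_i}{\wp(u_i)+y}.
\]
The case $a=1$ is (2). Subtracting it from the case $a=0$ gives $\zeta_j^*\in\B_j$ for
all $j\ge1$, including $1\in\B_1$. Taking products gives (1).
\end{proof}

\subsection{Construction of tangent vectors.}

Write $n=pw+s$ with $0\le s<p$. Let $\chi'=G(0)G(-1)\cdots G(1-s)$ be the character of
$(1^s)$. The point given by $(1^n)$ is $\chi^0=\gamma^w\chi'$. Consequently,
$\tr f\in\B_w$ implies $f\in V_{\chi^0}$.

\begin{Proposition}\label{P:lower}
Let $w\ge1$. The following orders occur in $V_{\chi^0}$:
\begin{enumerate}
\item[(1)] every positive multiple of $p$ less than $R$, and also $m$ if $s=0$ and $w$
is even;
\item[(2)] $R-1$, provided that $R>m$;
\item[(3)] $1,\dots,m-1$ if $s=0$, and $1,\dots,m-s-2$ if $s>0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $R=cq$ as in its definition, and put $q=pQ$. Then $(2c-1)Q\le w$.

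(1) For $k<cQ$ we have $\wt P_k\le(2c-1)Q$; this is trivial for $Q=1$, and is Lemma
\ref{L:weight} otherwise. So $\tr{\wp^{-k}}=P_k^*\in\B_w$, and $\wp^{-k}$ has order
$pk$. If $w$ is even, the same conclusion holds for $k=w/2$.

(2) We claim that for each $k\ge1$ there is a homogeneous $X_k$ of degree $k$ with
$L_k+X_k^*\in\B_{2k-1}$. Assume this for $i<k$. Then
$(g^{(k)}_{k-i})^*(L_i+X_i^*)\in\B_{2k-1}$ by Lemma \ref{L:brauer}(1). Subtracting these
elements, with signs, from the element of Lemma \ref{L:brauer}(2) for $j=k$ proves the
claim.

Since $R>m$, Lemma \ref{L:weight} gives $\wt P_R>n$. But $P_R=P_c^q$, so
$\wt P_c>2c-1$, and $\zeta_2^c$ occurs in $P_c$. Choose $\kappa\in\F_p$ with
$\wt(X_c-\kappa P_c)\le2c-1$. Then
\[
\tr{(u+\kappa)/\wp^c}=L_c+\kappa P_c^*\in\B_{2c-1}.
\]
Raising to the power $Q$ gives $\tr{(u^Q+\kappa)/\wp^{cQ}}\in\B_w$. Now $u^Q-u$ is the
sum of the $\wp^{p^i}$ with $1\le p^i<Q$. Subtracting vectors found in (1), we get
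$(u+\kappa)/\wp^{cQ}\in V_{\chi^0}$. Its order is $R-1$.

(3) Let $a_0=1$ if $s=0$, and $a_0=2$ otherwise. Let $j\ge1$ and $\ell=pj$. For
$a_0\le a\le(\ell-s)/2$, the contents of the partition $(a,a,2^s,1^{\ell-2a-s})$ of
$\ell+s$ are those of $(1^s)$ together with the integers from $2a-1-\ell$ to $2a-2$.
Its character is therefore $\chi'\,\Pi(2a-1)$, where $\Pi(z)=\prod_{i=1}^\ell G(z-i)$.
Put
\[
\Delta_j(z)=\frac{\Pi(z+2)-\Pi(z)}\ell
=\frac{\Pi(z)}\ell\left(\frac{G(z)G(z+1)}{G(z-\ell)G(z+1-\ell)}-1\right).
\]
Expanding the quotient in powers of $\ell$, we see that $\Delta_j$ is a series in the
$g_i$ with coefficients in $\Z[z]$. By (\ref{E:gamma}), modulo $p$ we have
\[
\Delta_j(z)=\gamma^j\,G^*(\wp(z))^j\,\Theta(z),\qquad
\Theta(z)=\frac{G'(z)}{G(z)}+\frac{G'(z+1)}{G(z+1)}.
\]

Let $N_j(z)=\prod(z-2a+1)$, taken over the integers $a$ with
$a_0\le a\le(pj-s)/2-1$. An empty product is $1$, as happens for all $j\le0$. We expand
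rational functions of $z$ at infinity. For $h\in\Z[z]$, the series
$[z^{-1}]\,\chi'\Delta_jh/N_j$ is integral. By the residue theorem it is a rational
combination of the values of $\chi'\Delta_j$ at the roots of $N_j$, hence of characters.
By (\ref{E:saturated}) it lies in $D_{pj+s}$.

Put $W_j=N_j^{-1}\F_p[z]$. In passing from $j-2$ to $j$, at most $p$ consecutive values
of $a$ are added. So $N_j$ divides $\wp N_{j-2}$ modulo $p$, and
$\wp W_j\subseteq W_{j-2}$. We show by induction on $j\ge1$ that
\begin{equation}\label{E:untwist}
\chi'\gamma^j\,[z^{-1}]\,v\Theta\in\Db_{pj+s}\qquad\text{for all }v\in W_j.
\end{equation}
We have just seen that $\Db_{pj+s}$ contains
\[
[z^{-1}]\,\chi'v\Delta_j
=\sum_{l\ge0}\gamma^{2l}\big(g^{(j)}_l\big)^*\cdot
\chi'\gamma^{j-2l}\,[z^{-1}]\,\wp^lv\,\Theta.
\]
The terms with $2l\ge j$ vanish, because $\wp^lv$ is then a polynomial. The terms with
$0<2l<j$ lie in $\Db_{pj+s}$, by induction and since $(g^{(j)}_l)^*\in\B_{2l}$. The
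remaining term $l=0$ gives (\ref{E:untwist}).

If $v$ vanishes at infinity, then $[z^{-1}]\,v\Theta=-\tr{v(-u)+v(-u-1)}$. As $p$ is
odd, $v(-u)+v(-u-1)$ has the same order as $v$. Taking $j=w$ and $v=z^i/N_w$ for
$0\le i<\deg N_w$, we obtain the orders $1,\dots,\deg N_w$. Finally,
$\deg N_w=\max(0,m-s-a_0)$.
\end{proof}

\subsection{Obstructions.}

Every element of $\Lambda$ is uniquely a power series in $\psi_2,\psi_3,\dots$. Let
$\varepsilon:\Lambda\to\Z[[x]]$ be the homomorphism with $\varepsilon(\psi_2)=x$ and
$\varepsilon(\psi_j)=0$ for $j\ge3$. It sends a series without terms of degree less than
$d$ to a multiple of $x^d$.

\begin{Lemma}\label{L:special}
$\displaystyle\varepsilon(P_k)=\binom{2k-1}kx^k
+k\left(4^k-\binom{2k+1}k\right)x^{k+1}+O(x^{k+2})$.
\end{Lemma}

\begin{proof}
With $y=xz$, write $\varepsilon G(z)=G_0(y)+xG_1(y)+O(x^2)$. We have
$\varepsilon\psi=t+xt^2$. Putting $v=xt$ and $y=v+v^2$, we get from (\ref{E:psi2})
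\[
1+v=G_0(y)+xG_1(y)+\tfrac x2\,G_0''(y)\,(v+2v^2)+O(x^2).
\]
Let $\delta=\sqrt{1+4y}=1+2v$. Then $G_0=(1+\delta)/2$ and $G_0''=-2\delta^{-3}$, so
$G_1=v\delta^{-2}$. It follows that
\[
\frac{G_1}{G_0}=\delta^{-2}-\frac{\delta^{-1}-\delta^{-2}}{2y}
=\sum_{k\ge1}(-1)^{k-1}\left(4^k-\binom{2k+1}k\right)y^k.
\]
Since $P_k=(-1)^{k-1}k\,[z^k]\log G(z)$, this gives the coefficient of $x^{k+1}$. The
coefficient of $x^k$ is that of $\zeta_2^k$ in $P_k$, which was found in
(\ref{E:lagrange}).
\end{proof}

\begin{Proposition}\label{P:upper}
For every point $\chi$ we have $\dim V_\chi\le U_p(n)$.
\end{Proposition}

\begin{proof}
By Lemma \ref{L:graded}, all orders in $V_\chi$ are at most $\max(m,R-1)$. So we may
assume that $R\ge m+2$. Let
\[
f=u^{-k}+bu^{-k-1}+\cdots\in V_\chi,\qquad m\le k\le R-2,\quad p\nmid k.
\]
We show that $k=m$, and that the order $R-1$ does not occur in this case. The orders are
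then among $1,\dots,m-1$, the multiples of $p$ in $[m,R)$, and one further number. This
is the required bound.

Write $\chi\tr f=\sum_{\rho\vdash n}a_\rho\phi_\rho$. Only partitions with
$\|\rho\|\ge k$ occur. By Lemma \ref{L:compare}, this series agrees with
$\sum a_\rho\psi_\rho$ in all degrees up to $k+1$. Each $\varepsilon(\psi_\rho)$ is
either $0$ or a power $x^i$ with $i\le m$. So the coefficient of $x^{k+1}$ in
$\varepsilon(\chi\tr f)$ is zero. Since $\chi=1+\chi(T_1)\zeta_2+\cdots$, Lemma
\ref{L:special} turns this into
\[
k\left(4^k-\binom{2k+1}k\right)+b\binom{2k+1}k+\chi(T_1)\binom{2k-1}k=0.
\]
By Lemma \ref{L:weight}, $\wt P_{k+1}\le n<2(k+1)$. Thus $\zeta_2^{k+1}$ does not occur
in $P_{k+1}$, which means that $\binom{2k+1}k=0$ in $\F_p$. We are left with
\[
\chi(T_1)\binom{2k-1}k=-k\,4^k\ne0.
\]
Hence $\chi(T_1)\ne0$ and $\wt P_k=2k$. As $\wt P_k\le n$, this forces $k=m$.

Next, $\wt P_{R-1}\le n<2(R-1)$. By Lemma \ref{L:weight}, $\wt P_{R-1}=(2c-1)q$ for some
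$c$ and some $q\in\{p,p^2,\dots\}$ with $cq>R-1$. The same lemma gives
$2m=\wt P_m\le(2c-1)q\le n$. Since $(2c-1)q$ is odd, it equals $n$. So $p$ divides $n$,
and $\wt P_{R-1}=n$.

By Proposition \ref{P:lower}(2), $V_{\chi^0}$ contains an element
$f^0=u^{1-R}+\cdots$. Note that $\chi^0(T_1)=-\binom n2=0$. Suppose that $V_\chi$ also
contains an element $f^1=u^{1-R}+\cdots$. Then $\chi\tr{f^1}-\chi^0\tr{f^0}\in\Db_n$ has
no terms of degree less than $R$, and its component of degree $R$ is
\[
\chi(T_1)\,\zeta_2P_{R-1}+b'P_R
\]
for some $b'\in\F_p$. The first summand contains a monomial of weight $n+2$. The second
cannot cancel it: $P_R$ is a $p$-th power, so its monomials have weights divisible by
$p$. This contradicts (\ref{E:lowest}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local} for odd $p$]
The upper bound is Proposition \ref{P:upper}. The lower bound is trivial if $p>n$, so
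let $w\ge1$ and count the orders in Proposition \ref{P:lower}. For $s>0$ there are at
least $U_p(n)-s-2$ of them. For $s=0$ and $R>m$ there are at least $U_p(n)$. Finally,
let $s=0$ and $R\le m$. Since $R\ge p\lceil w/2\rceil$, the number $w$ is even. So all
of $1,\dots,m$ occur, and $m=U_p(n)$.
\end{proof}

\section{\textbf{Some explicit computations.}}

\subsection{The prime $2$.}

Here we work over $\F_2$, so that $\wp(z)=z^2+z$ and $\gamma=G(1)$. The points are the
series $\gamma^w$ with $0\le w\le m$, where $w$ is the number of odd contents. Let
$\xi(y)=y+y^2+y^4+\cdots$, which satisfies $\wp(\xi)=y$, and put
\[
f_k(u)=[y^{k-1}]\,\frac1{u+\xi(y)}.
\]
This is a polynomial of degree $k$ in $u^{-1}$ without constant term. The $f_k$ and the
$\wp^{-k}$, for $k\ge1$, form a basis of the rational functions that vanish at infinity
and have no poles other than $0$ and $1$.

\begin{Proposition}\label{P:two}
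The tangent space at $\gamma^0$ is zero. For $1\le w\le m$, let $Q$ be the largest power
of $2$ not exceeding $w$. The tangent space at $\gamma^w$ has the basis
\[
\wp^{-k}\quad(1\le k<Q),\qquad f_k\quad(1\le k\le\min(Q,\,n-2w)).
\]
\end{Proposition}

\begin{proof}
By Lemma \ref{L:compare}, the $\psi_\rho$ with $\rho\vdash n$ form a basis of $\Db_n$.
We first replace it by a basis adapted to the points.

Split $\psi=\psi^++\psi^-$ into its even and odd parts in $t$. Modulo $2$ we have
$\vartheta^2=\vartheta$ and $\vartheta\psi=\psi^-$. So the operator
$\wp(\vartheta+\psi)$ is multiplication by the even series
\[
y=\psi^2+\psi^+.
\]
Write $G(z)=A(\wp(z))+zB(\wp(z))$, and evaluate $A$ and $B$ at $y$. Then (\ref{E:psi})
becomes $\psi=t(A+\psi B)$, which gives
\[
\psi=\frac{tA}{1+tB},\qquad\psi^+=tB\psi^-=\frac{t^2AB}{1+t^2B^2}.
\]
Therefore $y=t^2(A^2+AB+yB^2)$, and this is $\gamma t^2G^*(y)$ by (\ref{E:gamma}). With
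$\tau=\gamma t^2$, we conclude that
\[
y=\tau+\sum_{j\ge2}Z_j\tau^j,\qquad Z_j=\zeta_j^*.
\]
Let $\xi=\xi(y)$, and define $E(\tau)=G(\xi)=1+\sum_{j\ge1}E_j\tau^j$. Since
$(\psi+\xi)(1+\psi+\xi)=\psi^-$, we have
\[
tE=tA+\xi tB=\psi+(\psi+\xi)\,tB=\psi+\frac{\psi^+}{1+\psi+\xi}.
\]

Let $\eta_i$ be the coefficient of $t^i$ in $y$ for even $i$, and in $tE$ for odd $i$.
The formulas for $y$ and $tE$ in terms of $\psi$ show that $\eta_i$ is $\psi_i$ plus a
combination of the $\psi_\rho$ with $\rho\vdash i$ and $\ell(\rho)\ge2$. So the products
$\eta_\rho$, $\rho\vdash n$, form a basis of $\Db_n$, and $\eta_2,\eta_3,\dots$ are
algebraically independent. Explicitly,
\[
\eta_1=1,\qquad\eta_2=\gamma,\qquad\eta_{2j}=\gamma^jZ_j\ \ (j\ge2),\qquad
\eta_{2j+1}=\gamma^jE_j\ \ (j\ge1).
\]
Hence $\gamma$, the $Z_j$ and the $E_j$ are algebraically independent. Call a monomial in
the $Z_j$ and $E_j$ {\em admissible} if the sum of its indices is at most $w$ and it has
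at most $n-2w$ factors $E_j$. For a polynomial $X$ in these variables, we conclude that
$\gamma^wX\in\Db_n$ if and only if all monomials of $X$ are admissible.

By (\ref{E:lagrange}), and by changing the variable in the residue of
$y^{-k}\,d\log G(\xi(y))$,
\[
\tr{\wp^{-k}}=P_k^*=[\tau^k]\,(y/\tau)^{-k},\qquad
\tr{f_k}=[\tau^k]\,(y/\tau)^{-k}\,\frac{\tau E'(\tau)}{E(\tau)}.
\]
Both are homogeneous of degree $k$ if $Z_j$ is given degree $j-1$ and $E_j$ degree $j$.
The first involves no $E_j$, while every monomial of the second does. So no two of these
polynomials share a monomial, and we may test them one at a time. For $w=0$ none of them
passes, so let $w\ge1$. By Lemma \ref{L:weight}, $\wp^{-k}$ is tangent if and only if
$k<Q$.

A monomial of $\tr{f_k}$ has at most $k$ factors $E_j$, and $E_1^k$ occurs. If the
monomial has $\ell$ factors $Z_j$, its index sum is $k+\ell$. Let $Q'$ be the least power
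of $2$ with $Q'\ge k$. Since $(y/\tau)^{Q'}\equiv1$ modulo $\tau^{Q'}$, we may replace
$(y/\tau)^{-k}$ by $(y/\tau)^{Q'-k}$ in the formula for $\tr{f_k}$. So $\ell\le Q'-k$,
and equality holds for $Z_2^{Q'-k}E_1^{2k-Q'}$, which has coefficient $1$. The largest
index sum is therefore $Q'$. Thus $f_k$ is tangent if and only if $k\le n-2w$ and
$Q'\le w$, and the latter means $k\le Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local} for $p=2$]
For a given $Q$, the dimension $Q-1+\min(Q,n-2w)$ is largest when $w=Q$. For $Q=N/2$ it
then equals $U_2(n)$, which is at least $N/2-1$. For smaller $Q$ it is at most $N/2-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:degree}]
We have $q>2n/3$. This is checked directly for $n\le30$. For larger $n$ it follows from
Nagura's theorem \cite{Nag} that $(x,6x/5)$ contains a prime when $x\ge25$. In particular
$m\le k(n)$. By its definition, $R_p(n)$ is either a power of $p$ or at most $2n/3$. So
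$R_p(n)\le q$, with equality exactly when $q$ is a power of $p$.

If $q$ is odd, Proposition \ref{P:lower}(2) provides a tangent vector of order
$q-1=k(n)$. If $q=N\ge4$, Proposition \ref{P:two} provides the vector $\wp^{1-N/2}$, of
order $N-2=k(n)$. In both cases a nonzero derivation kills $T_1,\dots,T_{k(n)-1}$, so
these elements do not generate.

Conversely, it suffices to show that $T_1,\dots,T_{k(n)}$ generate $\Hn/p\Hn$ for every
$p$. This follows from Lemma \ref{L:graded}, unless $p=2$ and $q=N$. In that case
$n<3N/2$, so $\min(Q,n-2w)<N/2$ at every point. The denominator of a tangent vector then
divides $\wp^{N/2-1}$, so its order is at most $N-2$. Also, the point $\gamma^w$ sends
$T_k$ to $\binom wk$, and these values for $k\le N/2$ determine $w$, since $w<N$. Thus
$T_1,\dots,T_{N-2}$ separate points and tangent vectors, and therefore generate.
\end{proof}

\subsection{Examples.}

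\begin{Example}
Let $n=p=5$. The characters of $(5)$, $(2,2,1)$ and $(1^5)$ send $(T_1,\dots,T_4)$ to
\[
(20,140,400,384),\qquad(0,-5,0,4),\qquad(-10,35,-50,24).
\]
They all reduce to $\chi^0$. Subtracting the second from the other two and dividing by
$5$ gives the derivations $(4,4,0,1)$ and $(3,3,0,4)$ modulo $5$. Their span has the
orders $1$ and $4=R_5(5)-1$, as in Proposition \ref{P:lower}.
\end{Example}

\begin{Example}
For each $n$ in the table, $U(n)$ is attained at the prime $p$ shown, which divides
$2n$. So Theorem \ref{T:formula} gives $\gen(n)$ exactly.
\[
\begin{array}{c|ccccccc}
n&6&9&12&15&27&100&999\\ \hline
p&2&3&2&2&3&2&3\\
\gen(n)&3&5&7&7&17&63&575\\
k(n)&4&8&10&12&26&96&996
\end{array}
\]
For $n=1000$ the maximum is $U_3(1000)=576$, and our theorems give only
$573\le\gen(1000)\le576$. To remove such gaps one would need the exact value of $d_p(n)$
for odd primes $p$ not dividing $n$, which we leave open.
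\end{Example}

\begin{thebibliography}{99}

\bibitem{AC} K. Aker and M. B. Can, Generators of the Hecke algebra of $(S_{2n},B_n)$,
{\em Adv. Math.} 231 (2012); arXiv:1009.5373.

\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, The difference between consecutive
primes, II, {\em Proc. London Math. Soc.} 83 (2001).

\bibitem{BD} H. Ben Dali, Integrality in the Matching-Jack conjecture and the
Farahat--Higman algebra, {\em Trans. Amer. Math. Soc.} 376 (2023); arXiv:2203.14879.

\bibitem{BCP} A. Bianchi, A. M. Christgau and J. S. Pedersen, On generators and
relations of the rational cohomology of Hilbert schemes, arXiv:2201.13353.

\bibitem{CO} M. B. Can and \c{S}. \"Ozden, Corrigendum to ``Generators of the Hecke
algebra of $(S_{2n},B_n)$'', arXiv:1407.3700.

\bibitem{DF} M. Do\l\k{e}ga and V. F\'eray, Gaussian fluctuations of Young diagrams and
structure constants of Jack characters, {\em Duke Math. J.} 165 (2016); arXiv:1402.4615.

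\bibitem{FH} H. K. Farahat and G. Higman, The centres of symmetric group rings,
{\em Proc. Roy. Soc. London Ser. A} 250 (1959).

\bibitem{Fe} V. F\'eray, On complete functions in Jucys--Murphy elements,
{\em Ann. Comb.} 16 (2012); arXiv:1009.0144.

\bibitem{GW} E. Giannelli and M. Wildon, Foulkes modules and decomposition numbers of
the symmetric group, {\em J. Pure Appl. Algebra} 219 (2015); arXiv:1310.2661.

\bibitem{GJ} I. P. Goulden and D. M. Jackson, Maps in locally orientable surfaces, the
double coset algebra, and zonal polynomials, {\em Canad. J. Math.} 48 (1996).

\bibitem{KMP} R. V. Kravchenko, M. Mazur and B. V. Petrenko, On the smallest number of
generators and the probability of generating an algebra, {\em Algebra Number Theory} 6
(2012); arXiv:1001.2873.

\bibitem{Mac} I. G. Macdonald, {\em Symmetric Functions and Hall Polynomials}, second
edition, Oxford University Press, 1995.

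\bibitem{Mat} S. Matsumoto, Jucys--Murphy elements, orthogonal matrix integrals, and
Jack measures, {\em Ramanujan J.} 26 (2011); arXiv:1001.2345.

\bibitem{Mur} J. Murray, Generators for the centre of the group algebra of a symmetric
group, {\em J. Algebra} 271 (2004).

\bibitem{Nag} J. Nagura, On the interval containing at least one prime number,
{\em Proc. Japan Acad.} 28 (1952).

\bibitem{St} R. P. Stanley, Some combinatorial properties of Jack symmetric functions,
{\em Adv. Math.} 77 (1989).

\bibitem{Tout} O. Tout, Structure coefficients of the Hecke algebra of $(S_{2n},B_n)$,
{\em Electron. J. Combin.} 21 (2014); arXiv:1212.5375.

\bibitem{ZJ} P. Zinn-Justin, Jucys--Murphy elements and Weingarten matrices,
{\em Lett. Math. Phys.} 91 (2010).

\end{thebibliography}

\end{document}
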